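\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\p}{\partial}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\M}{\overline{\mathcal M}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Euler}{Euler}

\title{Elliptic Gromov--Witten invariants\\ and a Cauchy matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of Givental's formula for the genus $1$ equivariant
Gromov--Witten potential of a compact K\"ahler manifold on which a torus acts
with isolated fixed points and isolated one-dimensional orbits. The
localization graphs are summed in closed form in terms of one matrix of Cauchy
type, and the formula follows because the derivatives of this matrix have rank
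one. Neither descendent potentials of the manifold nor WDVV-identities are
needed. The same proof applies to concave bundle spaces.
\end{abstract}

\section*{Introduction}

Suppose that a torus acts on a compact K\"ahler manifold $X$ with finitely
many fixed points and one-dimensional orbits. Rational equivariant
GW-invariants turn the cohomology of $X$ into a semi-simple Frobenius
manifold. This attaches three functions to each fixed point $\al$: a canonical
coordinate $u_\al$, a Hessian $\Delta_\al$ and an asymptotical coefficient
$R_{\al\al}$. The main theorem of A.~Givental's paper \cite{Gi2}
(Theorem 2.1 there) recovers the elliptic potential $G$ from them:
\[
dG=\sum_\al\Big(\frac1{48}\,d\log\Delta_\al-\frac{c_{-1}^\al}{24}\,du_\al
+\frac12\,R_{\al\al}\,du_\al\Big). \tag{$*$}
\]
Here $c_{-1}^\al$ is the sum of the inverse tangent weights at $\al$.

We know of three routes to formulas of this kind. The original one compares
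the fixed point graphs of genus $1$ with those of two descendent potentials
$S$ and $V$ of genus $0$. It relies on the ``materialization'' of canonical
coordinates, derived in \cite{Gi1} from local and global WDVV-equations. It
also needs the differential equation for $S$, an asymptotical expansion of $S$
obtained by localization, and the identity expressing $V$ through $S$. The
method extends to all genera \cite{Gi3,Zo}. The second route, taken by
B.~Dubrovin and Y.~Zhang \cite{DZ} in the conformal case (see also \cite{Li}),
solves the equations imposed by E.~Getzler's relation on $\M_{1,4}$ \cite{Ge}.
The third specializes C.~Teleman's classification of semi-simple field
theories \cite{Te}, which rests on the stable cohomology of mapping class
groups; see \cite[Appendix A]{GR}.

We start, as Givental does, from the localization formula and from the
division of genus $1$ graphs into trees and graphs with a cycle. We then
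evaluate the sums directly, and this makes the genus $0$ theory listed above
unnecessary. Along a chain in a graph, a constant matrix $E$ of edge factors
alternates with a matrix $C$ of vertex factors. The matrix $C$ has one block
for each fixed point,
\[
C_{ab}=\mathrm{const}\cdot\frac{e^{(x_a+x_b)u_\al}}{x_a+x_b},
\]
where the $x_a$ are constants. Thus {\em $\p C/\p u_\al=v_\al v_\al^t$ has rank
one}, and differentiation cuts a chain at a vertex. The cycles add up to
$-\frac12\log\det(1-EC)$. One cut turns them into the sums over open chains
\[
\ga_{\al\be}=v_\al^t\,(1-EC)^{-1}E\,v_\be
\]
with $\be=\al$. A second cut gives
$\p\ga_{\al\al}/\p u_\be=\ga_{\al\be}\ga_{\be\al}$ for $\be\ne\al$, and this is
the equation which defines $R_{\al\al}$.\footnote{The tools have a history.
The vertex integrals of Proposition 2.1 go back to \cite{DW}; they are
Proposition 3.1 of \cite{Gi2}, and we reprove them by the same use of the
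string equation. Sorting trees by the vertex where three marked points meet is
an idea of \cite{Gi1}. Our equation (\ref{uh}) for the canonical coordinates
appears in the genus $0$ work of T.~Milanov \cite[Theorem 1.1]{Mi}, and the
matrix $(1-EC)^{-1}$ is akin to the linear recursion for $S$ in
\cite[Proposition 5.1]{Gi2}. Summing one-loop graphs to a determinant is
standard in perturbation theory. The rank one property is familiar from
multi-soliton formulas \cite{KM}, and tau-functions were related to Frobenius
manifolds in \cite{DZ,LM}. What we have not found in the literature is the
identification $R=\ga$, the determinant formula (\ref{G}) and the resulting
proof of $(*)$.}

In Section 1 we define the terms of $(*)$ and formulate the theorem.

In Section 2 we prove it. We take for granted the virtual localization
formula, the string and dilaton equations, and
$\int_{\M_{1,1}}\psi=\int_{\M_{1,1}}\omega=1/24$ for the cotangent and Hodge
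classes. No result of \cite{Gi1,Gi2} is used.

In Section 3 we observe that the proof also covers concave bundle spaces.

\section{Equivariant GW-potentials\\ and the genus $1$ formula}

{\bf Potentials.}
Let a torus $T$ act on a compact K\"ahler manifold $X$ by Hamiltonian
isometries, with isolated fixed points. Greek indices run over the fixed
points. Denote by $e_\al$ the product of the weights of $T_\al X$ and by
$c_{-1}^\al$ the sum of their inverses. Let $K$ be an algebraic closure of the
fraction field of $H^*(BT,\mathbb Q)$. Over $K$ the equivariant cohomology has
the basis $\{\phi_\al\}$ with $\phi_\al|_\be=\delta_{\al\be}$, and the
Poincar\'e pairing is $\lan\phi_\al,\phi_\be\ran=\delta_{\al\be}/e_\al$.
Put $t=\sum t_\al\phi_\al$. The potentials $F$ and $G$ are the series
\[
\sum_{n,d}\frac{q^d}{n!}\int_{[X_{g,n,d}]}\ev_1^*t\cdots\ev_n^*t
\]
with $g=0$ and $g=1$ respectively. Here $[X_{g,n,d}]$ is the equivariant
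virtual class of the moduli space of stable maps, and $d$ runs over the
semigroup $\Lambda\subset H_2(X,\mathbb Q)$ of degrees of curves.

We work in the ring $K[[t]][[\Lambda]]$. It is complete for the filtration in
which $t_\al$ has order $1$ and the order of $q^d$ is the area of $d$.
Differentials are taken in $t$ only. Let us call a series {\em balanced} if it
is annihilated by the string and divisor vector fields
\[
\p_\one=\sum_\al\frac{\p}{\p t_\al},\qquad
\sum_\al p_\al\frac{\p}{\p t_\al}-\theta_p\quad (p\in H^2_T(X)),
\]
where $p_\al=p|_\al$ and $\theta_pq^d=\lan p,d\ran q^d$. Balanced series form a
closed $K$-subalgebra. Since $H^2_T(X)$ maps onto $H^2(X)$, a balanced series
independent of $t$ belongs to $K$.

\medskip

{\bf Canonical coordinates and asymptotical coefficients.}
The quantum product is defined by
$\lan\phi_\mu\circ\phi_\nu,\phi_\rho\ran=F_{\mu\nu\rho}
:=\p^3F/\p t_\mu\p t_\nu\p t_\rho$. By the string equation its unity is
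$\p_\one$. Series $u_\al\equiv t_\al\bmod(q)$ are {\em canonical coordinates} if
the vector fields $\p_\al:=\p/\p u_\al$ satisfy
$\p_\al\circ\p_\be=\delta_{\al\be}\p_\al$. This determines the $du_\al$ and
implies $\sum\p_\al=\p_\one$. One puts
\[
\Delta_\al=\lan\p_\al,\p_\al\ran^{-1},\qquad
\Psi_{\mu\al}=\Delta_\al^{-1/2}\,\frac{\p u_\al}{\p t_\mu},\qquad
U=\operatorname{diag}(u_\al).
\]
The matrix $R$, denoted $R^{(0)}$ in \cite{Gi2}, is the first coefficient of a
formal solution $\Psi(1+\hbar R+\dots)e^{U/\hbar}$ of the system
$\hbar\,\p s_\nu/\p t_\mu=\sum_\rho F_{\mu\nu\rho}e_\rho s_\rho$. The terms of
order $\hbar$ and the diagonal terms of order $\hbar^2$ in this system are
\[
d\Psi=\Psi\,[dU,R],\qquad
dR_{\al\al}=\sum_\be R_{\al\be}R_{\be\al}\,(du_\be-du_\al).
\]
The integration constants are fixed in \cite{Gi2} by requiring $R_{\al\al}$ to
be invariant under the divisor vector fields and to vanish modulo $(q)$. Hence:
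\begin{itemize}
\item[(a)] $\p_\be\Psi_{\mu\al}=\Psi_{\mu\be}R_{\be\al}$ for $\be\neq\al$;
\item[(b)] $\p_\be R_{\al\al}=R_{\al\be}R_{\be\al}$ for $\be\neq\al$;
\item[(c)] $R_{\al\al}$ is balanced and vanishes modulo $(q)$.
\end{itemize}
{\em At most one matrix $R$ has these properties.} Indeed, $\Psi$ is
invertible, so (a) determines the off-diagonal entries. By (b) and (c), the
difference of two candidates for $R_{\al\al}$ is annihilated by $\p_\one$ and
by all $\p_\be$ with $\be\ne\al$. It is therefore independent of $t$, and so
it is zero by (c).

The existence of the $u_\al$, and of a matrix satisfying (a)--(c), will come
out of the proof.

\medskip

{\bf Theorem 1.1} (Givental \cite{Gi2}). {\em If the one-dimensional orbits of
the complexified torus in $X$ are isolated as well, then $dG$ is given
by $(*)$.}

\section{Summation over trees and cycles}

{\bf The localization formula.}
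Under the hypothesis of the theorem, the weights at each fixed point are
pairwise non-proportional, and the closure of each one-dimensional orbit is a
sphere joining two fixed points. A {\em flag} $a$ at $\al$ consists of such a
sphere through $\al$ and an integer $m\geq1$. Let $\bar a$ be the flag with the
same sphere and the same $m$ at the other pole $\be$. Let $d_a$ be $m$ times
the class of the sphere, and put $x_a=m/\chi$, where $\chi$ is the tangent
weight of the sphere at $\al$. Integration of $1$ and of $p\in H^2_T(X)$ over
the sphere gives
\begin{equation}\label{sphere}
x_a+x_{\bar a}=0,\qquad x_ap_\al+x_{\bar a}p_\be=\lan p,d_a\ran .
\end{equation}
Let $L_\al$ consist of all flags at $\al$ together with the symbol $\al$
itself, and put $x_\al=0$. For $a,b\in L_\al$ we have $x_a+x_b\ne0$ unless
$a=b=\al$.

Consider connected graphs with the following decorations. Each vertex carries a
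genus and a fixed point $\al$, and the half-edges at this vertex carry labels
from $L_\al$. Half-edges labeled by $\al$ are {\em legs}; they stand for marked
points. The others are joined into edges, in pairs $(a,\bar a)$. A graph
without edges is required to be stable. The genus of a graph is its first
Betti number plus the genera of its vertices.

The localization formula \cite{Ko,GP}, in the form
\cite[Theorem 4.7]{LS},\footnote{The algebraic statement applies, because
$H^{2,0}(X)=0$ by \cite{CL} and so $X$ is projective. We have rewritten the
node factor $(\chi/m-\psi)^{-1}$ as $x_a(1-x_a\psi)^{-1}$ and assigned to the
edge all factors which depend on it alone. Explicitly,
$E_a=q^{d_a}e_\al e_\be x_ax_{\bar a}/(m\Euler N)$, where $N$ is the moving
part of $H^0(f^*TX)\ominus H^1(f^*TX)$ for the $m$-fold cover $f$ of the
sphere. This value plays no role in the proof.}
says that {\em $F$ and $G$ are the sums of
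$\mathrm{weight}/|\mathrm{Aut}|$ over the graphs of genus $0$ and $1$
respectively.} The weight is the product of the following factors:
\begin{itemize}
\item $t_\al$ for a leg labeled by $\al$;
\item an element $E_a=E_{\bar a}\in K\,q^{d_a}$ for an edge $(a,\bar a)$;
\item $W^\al_g(x_{a_1},\dots,x_{a_n})$ for a genus $g$ vertex over $\al$ with
labels $a_1,\dots,a_n$.
\end{itemize}
Here
\begin{align*}
W_0^\al(x_1,\dots,x_n)&=\frac1{e_\al}\int_{\M_{0,n}}\frac1{\prod(1-x_i\psi_i)}
=\frac{(x_1+\dots+x_n)^{n-3}}{e_\al},\\
W_1^\al(x_1,\dots,x_n)&=\int_{\M_{1,n}}
\frac{1-c_{-1}^\al\,\omega}{\prod(1-x_i\psi_i)},
\end{align*}
where $\psi_i$ and $\omega$ are the first Chern classes of the cotangent lines
and of the Hodge bundle. For $n=1,2$ the last expression for $W_0^\al$ is its
definition. By the string equation, an extra argument $0$ multiplies $W^\al_g$
by $\sum x_i$. Therefore
\begin{equation}\label{string}
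\sum_{k\ge0}\frac{s^k}{k!}\,
W^\al_g(x_1,\dots,x_n,\underbrace{0,\dots,0}_k)
=e^{s(x_1+\dots+x_n)}\,W^\al_g(x_1,\dots,x_n)
\end{equation}
whenever $n\geq1$ and the right hand side is defined.

There are finitely many flags of bounded area. This ensures convergence of all
the sums and infinite matrix products below.

\medskip

{\bf Vertices with their branches.}
A {\em branch} with root $a$ is a decorated tree with genus $0$ vertices in
which one edge $(a,\bar a)$ has its half $a$ left unattached. Let $y_a$ be the
sum of $\mathrm{weight}/|\mathrm{Aut}|$ over these branches. The weight includes
the root edge, so $y_a$ is divisible by $q^{d_a}$. Put also $y_\al=t_\al$.
Attaching arbitrary legs and branches to a vertex over $\al$ produces the sums
\begin{align*}
(a_1,\dots,a_k)&=\sum_{n\ge0}\frac1{n!}\sum_{b_1,\dots,b_n\in L_\al}
W_0^\al(x_{a_1},\dots,x_{a_k},x_{b_1},\dots,x_{b_n})\,y_{b_1}\cdots y_{b_n},\\
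G_\al&=\sum_{n\ge1}\frac1{n!}\sum_{b_1,\dots,b_n\in L_\al}
W_1^\al(x_{b_1},\dots,x_{b_n})\,y_{b_1}\cdots y_{b_n},
\end{align*}
where $a_i\in L_\al$. Removing the root edge from a branch we find
\begin{equation}\label{branch}
y_{\bar a}=E_a\cdot(a)\qquad\text{for every flag } a .
\end{equation}
From now on $u_\al$ and $h_\al$ denote the series {\em defined} by
\begin{equation}\label{uh}
u_\al=\sum_{b\in L_\al}y_b\,e^{x_bu_\al},\qquad
h_\al=1-\sum_{b\in L_\al}x_b\,y_b\,e^{x_bu_\al}.
\end{equation}
Iteration shows that the first equation has a unique solution of positive
order. We have $u_\al\equiv t_\al$ and $h_\al\equiv1$ modulo $(q)$, and
differentiation gives
\begin{equation}\label{du}
h_\al\,du_\al=\sum_{b\in L_\al}e^{x_bu_\al}\,dy_b .
\end{equation}

{\bf Proposition 2.1.} {\em Let $a,b,c\in L_\al$, excluding $a=b=\al$ in the
first formula. Then}
\[
(a,b)=\frac{e^{(x_a+x_b)u_\al}}{e_\al\,(x_a+x_b)},\quad
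(a,b,c)=\frac{e^{(x_a+x_b+x_c)u_\al}}{e_\al\,h_\al},\quad
G_\al=-\frac{\log h_\al+c_{-1}^\al u_\al}{24}.
\]

{\em Proof.} Write the weight of each attached leg as $u_\al+(t_\al-u_\al)$, and
sum over the legs of weight $u_\al$ by (\ref{string}). This multiplies
$(a_1,\dots,a_k)$ by $e^{u_\al\sum x_{a_i}}$. It also replaces $y_\al$ by
$t_\al-u_\al$, and $y_b$ by $y_be^{x_bu_\al}$ for each flag $b$. The only terms
not covered by (\ref{string}) are those of $G_\al$ in which every half-edge is
a leg of weight $u_\al$. They add up to
$u_\al W_1^\al(0)=-c_{-1}^\al u_\al/24$.

In the other terms, each of the $n$ remaining points carries the class
\[
t_\al-u_\al+\sum_{\text{flags } b\text{ at }\al}
\frac{y_be^{x_bu_\al}}{1-x_b\psi}=(1-h_\al)\,\psi+O(\psi^2),
\]
by (\ref{uh}). Since $\dim\M_{0,n+2}<n$, only $n=0$ contributes to $(a,b)$.
The spaces $\M_{0,n+3}$ and $\M_{1,n}$ have dimension $n$, and by the dilaton
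equation the integrals of $\psi_1\cdots\psi_n$ over them are $n!$ and
$(n-1)!/24$. It remains to use $\sum_{n\geq0}(1-h_\al)^n=1/h_\al$ and
$\sum_{n\geq1}(1-h_\al)^n/n=-\log h_\al$. $\square$

\medskip

{\bf Trees.}
We identify the series just defined with the data of Section 1.

\medskip

{\bf Proposition 2.2.} {\em The series $u_\al-t_\al$ are balanced. The $u_\al$
are canonical coordinates, and $\Delta_\al=e_\al/h_\al^2$.}

\medskip

{\em Proof.} By (\ref{sphere}), the series
$E_a\,e^{x_at_\al+x_{\bar a}t_\be}$ is balanced for each edge $(a,\bar a)$
between $\al$ and $\be$. By (\ref{string}), summation over the legs of a branch
supplies a factor $e^{x_bt_\be}$ for each flag $b$ attached to a vertex over
$\be$. Only the root misses its factor, so $y_ae^{x_at_\al}$ is balanced for
every flag $a$ at $\al$. Solving the equation
\[
u_\al-t_\al=\sum_{\text{flags } a\text{ at }\al}
(y_ae^{x_at_\al})\,e^{x_a(u_\al-t_\al)}
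\]
by iteration we see that $u_\al-t_\al$ is balanced. In particular
$\p_\one u_\al=1$.

The derivative $F_{\mu\nu\rho}$ is a sum over trees with three distinguished
legs. Such a tree has exactly one vertex from which these legs are reached
through three different half-edges. Decomposing the tree at this vertex, and
then applying Proposition 2.1 and (\ref{du}), we get
\[
F_{\mu\nu\rho}=\sum_\al\sum_{a,b,c\in L_\al}(a,b,c)\,
\frac{\p y_a}{\p t_\mu}\frac{\p y_b}{\p t_\nu}\frac{\p y_c}{\p t_\rho}
=\sum_\al\frac{h_\al^2}{e_\al}\,
\frac{\p u_\al}{\p t_\mu}\frac{\p u_\al}{\p t_\nu}\frac{\p u_\al}{\p t_\rho}.
\]
Thus the tensor $\lan\cdot\circ\cdot,\cdot\ran$ equals
$\sum h_\al^2e_\al^{-1}(du_\al)^3$. Its contraction with the unity $\p_\one$ is
the metric, which therefore equals $\sum h_\al^2e_\al^{-1}(du_\al)^2$. Hence
$\p_\al\circ\p_\be=\delta_{\al\be}\p_\al$ and
$\lan\p_\al,\p_\al\ran=h_\al^2/e_\al$. $\square$

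\medskip

{\bf Chains.}
We now use vectors and matrices indexed by all flags, legs excluded. Let $E$ be
the matrix whose only non-zero entries are $E_{\bar aa}=E_a$. For flags $a,b$
at the same fixed point $\al$ put
\[
C_{ab}=(a,b)=\frac{e^{(x_a+x_b)u_\al}}{e_\al(x_a+x_b)},\qquad
(w_\al)_a=(a,\al)=\frac{e^{x_au_\al}}{e_\al x_a},\qquad
(v_\al)_a=\frac{e^{x_au_\al}}{\sqrt{e_\al}},
\]
and let all other entries of the matrix $C$ and of the columns $w_\al,v_\al$ be
zero. We take $\Delta_\al^{-1/2}=h_\al/\sqrt{e_\al}$; another choice of signs
would not affect $R_{\al\al}$. The matrices $E$, $C$ and
\[
P=(1-EC)^{-1}E=E+ECE+ECECE+\dots
\]
are symmetric. Directly from these formulas,
\begin{equation}\label{rank}
\p_\be C=v_\be v_\be^t,\qquad
\p_\be P=Pv_\be\,v_\be^tP,\qquad
\p_\be w_\mu=\frac{\delta_{\mu\be}}{\sqrt{e_\be}}\,v_\be .
\end{equation}

{\bf Proposition 2.3.} $R_{\al\be}=v_\al^tPv_\be$.

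\medskip

{\em Proof.} We check (a)--(c) for the symmetric matrix
$\ga_{\al\be}=v_\al^tPv_\be$. Let $y$ be the column $(y_a)$. Differentiation of
(\ref{branch}) gives $\p y/\p t_\mu=E\,(w_\mu+C\,\p y/\p t_\mu)$, that is,
$\p y/\p t_\mu=Pw_\mu$. By (\ref{du}),
\[
\Psi_{\mu\al}=\frac{h_\al}{\sqrt{e_\al}}\,\frac{\p u_\al}{\p t_\mu}
=\frac{\delta_{\mu\al}}{\sqrt{e_\al}}+v_\al^tPw_\mu .
\]
If $\be\neq\al$ then $\p_\be v_\al=0$, and (\ref{rank}) yields (a) and (b):
\[
\p_\be\Psi_{\mu\al}
=v_\al^tPv_\be\Big(v_\be^tPw_\mu+\frac{\delta_{\mu\be}}{\sqrt{e_\be}}\Big)
=\ga_{\al\be}\Psi_{\mu\be},\qquad
\p_\be\ga_{\al\al}=\ga_{\al\be}\ga_{\be\al}.
\]
Finally, each term of $v_\al^tEC\cdots CEv_\al$ is an element of $K$ times a
non-empty product of factors $E_a\,e^{x_au_\mu+x_{\bar a}u_\nu}$, one for each
edge of the chain, where $\mu,\nu$ are the ends of the edge. These factors
vanish modulo $(q)$, and they are balanced by (\ref{sphere}) and
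Proposition 2.2. This proves (c). $\square$

\medskip

{\bf Proof of Theorem 1.1.}
A graph of genus $1$ is either a tree with one vertex of genus $1$, or has a
single cycle and vertices of genus $0$ only. The trees contribute
$\sum G_\al$. On a cycle of length $k$ there are $2k$ ways to choose an initial
vertex and a direction, and the sum over graphs equipped with such a choice is
$\tr(EC)^k$. Since $\sum_{k\geq1}\tr(EC)^k/k=-\log\det(1-EC)$, Proposition 2.1
gives
\begin{equation}\label{G}
G=-\frac1{24}\sum_\al\big(\log h_\al+c_{-1}^\al u_\al\big)
-\frac12\log\det(1-EC).
\end{equation}
By Proposition 2.2 we have $-d\log h_\al=\frac12\,d\log\Delta_\al$. By
(\ref{rank}) and Proposition 2.3,
\[
-d\log\det(1-EC)=\tr(P\,dC)=\sum_\al v_\al^tPv_\al\,du_\al
=\sum_\al R_{\al\al}\,du_\al .
\]
Hence the differential of (\ref{G}) is $(*)$. $\square$

\medskip

{\em Example.} Let us test the signs on $X=\mathbb CP^1$, at $t=0$ and modulo
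$q^3$. Scale the tangent weights to $\pm1$. The edges of multiplicity $1$ and
$2$ have the factors $-q$ and $8q^2$. By (\ref{branch}), the corresponding
branch sums at the two fixed points are $\pm(q+q^2/2)$ and $\mp2q^2$. Then
(\ref{uh}) gives
\[
u_\pm=\pm(q-q^2/2),\qquad \log h_\pm=-q+2q^2 .
\]
The trees contribute $-q^2/8$ to (\ref{G}), and the cycles contribute
$\frac14\tr(EC)^2=q^2/8$. The sum is zero, as it must be for dimensional
reasons. Also $R_{++}=v_+^tECEv_+=q^2/2$. This agrees with the value
$-1/(16p)+\lambda^2/(48p^3)+1/(24\lambda)$ found by integration in \cite{Gi2},
where $p^2=\lambda^2+q$ and in our scaling $\lambda=1/2$.

\section{Concave bundles}

Let $X$ be as in Theorem 1.1, and let $Y$ be the total space of an equivariant
vector bundle $V$ over $X$. Assume that $V$ is concave, that is,
$H^0(\Sigma,f^*V)=0$ for all non-constant stable maps $f:\Sigma\to X$. Enlarge
the torus by the circle which rotates the fibers. The GW-invariants of $Y$ are
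obtained from those of $X$ by dividing the integrand by the equivariant Euler
class of $H^0(\Sigma,f^*V)\ominus H^1(\Sigma,f^*V)$. The pairing is
$\lan\phi_\al,\phi_\be\ran=\delta_{\al\be}/\Euler(T_\al Y)$.

\medskip

{\bf Theorem 3.1} (\cite[Theorem 4.1]{Gi2}). {\em Formula $(*)$ holds for $Y$,
with $c_{-1}^\al$ computed from the weights of $T_\al Y$.}

\medskip

{\em Proof.} By the normalization sequence of $\Sigma$, the new factor splits
over the vertices and edges of a graph. A vertex over $\al$ acquires
$\Euler(\mathcal H^*\otimes V_\al)/\Euler(V_\al)$, where $\mathcal H$ is its
Hodge bundle. An edge acquires an element of $K$ which depends only on the pair
$\{a,\bar a\}$. So the localization formula of Section 2 holds with the same
flags, with new values of $E_a$, and with $e_\al$ and $c_{-1}^\al$ taken from
$T_\al Y$. The values of $E_a$ were never used, and the proof of Theorem 1.1
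applies unchanged. $\square$

\end{document}
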